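\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage{tikz, tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ep}{\varepsilon}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\SH}{SH}

\begin{document}
\title{Flats for the spectral norm via convex bending}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Zhang proved that the compactly supported Hamiltonian diffeomorphism group of a Liouville domain, with the spectral norm, receives a quasi-isometric embedding of $C_c^\infty((0,1))$ exactly when the symplectic cohomology of the domain is non-zero. We give a short proof of both directions, and the embedding we obtain is isometric. The proof rests on one lemma: bending a Hamiltonian of small slope by a convex function of the radial coordinate does not change Floer cohomology above or below an explicit action window. A negative initial slope gives the embedding, and a positive one gives the converse.
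\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(W,\omega=d\theta)$ be a Liouville domain. A Hamiltonian $H\in C^\infty_c(S^1\times{\rm int}(W))$ has a vector field $X_{H_t}$, defined by $\omega(\cdot,X_{H_t})=dH_t$, and a flow $\varphi_H^t$. The maps $\varphi_H^1$ form the group $\ham(W,\omega)$. Floer theory assigns to $H$ a number $c(H)$, the spectral invariant of the unit of $H^*(W)$, which depends only on $\varphi^1_H$ (see \cite{FS07} and Section~\ref{ssec-spec}). If $\overline H$ generates the inverse flow, the spectral norm and the spectral metric are
\[
\gamma(\varphi_H^1)\coloneqq -c(H)-c(\overline H),\qquad d_\gamma(\varphi,\psi)\coloneqq\gamma(\varphi^{-1}\psi).
\]
We follow the conventions of \cite{FZ25}. In particular, coefficients are in $\bZ_2$, and $2c_1(TW)$ vanishes on $\pi_2(W)$, so Floer cohomology is $\bZ$-graded. The second assumption is removed in Section~\ref{ssec-grading}.

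\subsection{Liouville domain}

The large-scale geometry of $(\ham(W,\omega),d_\gamma)$ is governed by the symplectic cohomology $\SH^*(W,\omega)$. Benedetti and Kang \cite{BK22} showed that this metric space is bounded if $\SH^*(W,\omega)=0$. Mailhot \cite{Mai24} showed that otherwise it contains an isometric copy of $\bR$. After treating certain cotangent bundles in \cite{FZ24}, Feng and Zhang \cite[Theorem~A]{FZ25} replaced $\bR$ by an infinite-dimensional function space, up to quasi-isometry.

The purpose of this paper is to give a simpler proof of their theorem, in the following slightly sharper form. Put $I=(0,1)$, and let $d_\infty$ be the distance given by the supremum norm.

\begin{thm}\label{thm-A}
Let $(W,\omega)$ be a Liouville domain.
\begin{enumerate}
\item If $\SH^*(W,\omega)\neq0$, then there is an isometric group embedding of $(C_c^\infty(I),d_\infty)$ into $(\ham(W,\omega),d_\gamma)$.
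\item If $\SH^*(W,\omega)=0$, then $(\ham(W,\omega),d_\gamma)$ is bounded.
\end{enumerate}
Hence $(C_c^\infty(I),d_\infty)$ embeds quasi-isometrically into $(\ham(W,\omega),d_\gamma)$ if and only if $\SH^*(W,\omega)\neq0$. In that case $(\ham(W,\omega),d_\gamma)$ contains a rank-$\infty$ flat, that is, an isometric copy of the space $(\bR^\infty,d_\infty)$ of finitely supported sequences.
\end{thm}

Theorem~\ref{thm-A} follows from two estimates on the spectral invariant, proved in Sections~\ref{ssec-proof-upper} and~\ref{ssec-proof-lower}. Let $r\colon W\ra[0,1]$ be the radial coordinate of the Liouville flow, equal to $1$ on $\partial W$ and to $0$ on the skeleton.

\begin{prop}\label{prop-main}
Let $(W,\omega)$ be a Liouville domain.
\begin{enumerate}
\item If $\SH^*(W,\omega)\neq0$, then for all $H\in C^\infty_c(S^1\times{\rm int}(W))$ and $r_0\in I$,
\[
c(H)\leq\max_{S^1\times\{r=r_0\}}H.
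\]
\item If $\SH^*(W,\omega)=0$, then there is $\mu>0$ such that $c(H)\geq-\mu$ for all $H\in C^\infty_c(S^1\times{\rm int}(W))$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-A} (assuming Proposition~\ref{prop-main})]
If $\SH^*(W,\omega)=0$, then $\gamma\leq2\mu$. This proves (2), and it rules out a quasi-isometric embedding of any unbounded space.

Suppose $\SH^*(W,\omega)\neq0$, and let $h\in C^\infty_c(I)$. Proposition~\ref{prop-main} gives $c(h(r))\leq h(r_0)$ for every $r_0\in I$. Together with the general bound $c(H)\geq\min H$, this yields $c(h(r))=\min h$. The inverse flow is generated by $-h(r)$, so
\begin{equation}\label{eq-osc}
\gamma\big(\varphi^1_{h(r)}\big)=\max h-\min h.
\end{equation}
For $f\in C^\infty_c(I)$, extended by zero to $\bR$, set
\[
h_f(r)\coloneqq\tfrac12\big(f(2r)-f(2r-1)\big),\qquad\Psi(f)\coloneqq\varphi^1_{h_f(r)}.
\]
The two terms of $h_f$ have disjoint supports, so $\max h_f=-\min h_f=\frac12\|f\|_\infty$. Functions of $r$ Poisson commute, so $\Psi$ is a homomorphism. By \eqref{eq-osc},
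\[
d_\gamma(\Psi(f),\Psi(g))=\gamma(\Psi(g-f))=\|f-g\|_\infty.
\]
Finally, a sequence of disjointly supported bump functions of height $1$ spans an isometric copy of $(\bR^\infty,d_\infty)$ in $C^\infty_c(I)$.
\end{proof}

\begin{remark}
The Hofer norm of $\varphi^1_{h(r)}$ lies between its spectral norm and $\max h-\min h$. So $\Psi$ is isometric for the Hofer metric as well.
\end{remark}

\begin{remark}
Adapting the notion of Entov and Polterovich \cite{EP09}, Feng and Zhang call a compact set heavy if $c(H)=0$ for every autonomous $H\geq0$ that vanishes on the set and is constant near $\partial W$. Proposition~\ref{prop-main}~(1) shows that each level set $\{r=r_0\}$ is heavy when $\SH^*(W,\omega)\neq0$. Letting $r_0\ra0$ shows that the skeleton is heavy too. By part (2), no compact subset of ${\rm int}(W)$ is heavy when $\SH^*(W,\omega)=0$. This recovers all the equivalences in \cite[Proposition~1.2]{FZ25}.
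\end{remark}

\subsection{Summary of earlier approaches}

Passing from heavy hypersurfaces to flats by means of radial Hamiltonians, as above, is taken from \cite{Sun24,FZ25}; see \cite{JK26} for a recent use on closed manifolds. The difficulty lies in proving heaviness, for which \cite{FZ25} offers two routes.

\medskip

\noindent Approach one: Start from the heaviness of the skeleton, which is Lemma~C of \cite{Mai24}, a paper that builds on the work of Ganor and Tanny \cite{GT23}. Then transfer heaviness to $\{r=r_0\}$ as in \cite{Sun24}, by following the spectral invariant along a deformation of Hamiltonians.

\medskip

\noindent Approach two: Compare three notions of heaviness, two of them defined through completed symplectic cohomology with supports. Identify the group supported on $\{r=r_0\}$ with Rabinowitz Floer homology, and apply Ritter's non-vanishing criterion \cite[Theorem~13.3]{Rit13}. This is Appendix~B of \cite{FZ25}.

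\medskip

In both cases the converse direction is quoted from \cite{BK22}. The proof given here does not use the heaviness of the skeleton, a deformation argument, symplectic cohomology with supports, Rabinowitz Floer homology, or the theorem of \cite{BK22}. Each direction is one commutative square, and both squares come from Lemma~\ref{lem-bend}. Beyond that lemma we need only the foundational facts listed in Section~\ref{sec-Floer}.

The ingredients have a history. The Hamiltonian $K$ of Section~\ref{ssec-proof-upper} has the $\bigvee$-shape introduced by Cieliebak, Frauenfelder and Oancea \cite{CFO10}. The observation that a non-zero unit cannot come from a negative slope underlies Ritter's criterion, and it is explicit in \cite{CHK23,Can24}. Triangularity of continuation maps is a standard device. Proposition~\ref{prop-main}~(2) is due to Benedetti and Kang, who build on Irie \cite{Iri14}; we reprove it because it takes only a few more lines. Our contribution is to use the negative slope to bound $c(H)$ directly. We do not treat the results of \cite{FZ25} on Lagrangians and on closed manifolds.

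\subsection{Gradings}\label{ssec-grading}

The grading is used once, in Section~\ref{ssec-proof-upper}. There it shows that a non-zero unit is not in the image of $\HF^*(F)$ when $F$ has small negative slope. This remains true without a grading, because the image of $\HF^*(F)$ in $\SH^*(W,\omega)$ consists of nilpotent elements \cite{CHK23}. Hence Theorem~\ref{thm-A} holds with no assumption on $c_1(TW)$.

\section{Hamiltonian Floer theory and spectral invariant}\label{sec-Floer}

The material in Sections~\ref{ssec-LD} and~\ref{ssec-spec} is standard; see \cite{FS07,Sei08,CFO10,Rit13}.

\subsection{Liouville domains}\label{ssec-LD}

Let $\widehat W$ be the completion of $W$ and put $\alpha=\theta|_{\partial W}$. The Liouville flow identifies the complement of the skeleton in $\widehat W$ with $(0,\infty)\times\partial W$, where $\theta=r\alpha$. The set $\spec(\alpha)$ of periods of closed Reeb orbits is closed and nowhere dense. Denote its minimum by $T_0\in(0,\infty]$.

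For $H\colon S^1\times\widehat W\ra\bR$, let $\cP(H)$ be the set of contractible $1$-periodic orbits. The action of an orbit is
\[
\cA_H(x)=-\int_{S^1}x^*\theta+\int_{S^1}H(t,x(t))\,dt.
\]
Where $H=h(r)$, the vector field $X_H$ is $h'(r)$ times the Reeb field. An orbit in such a region therefore lies on a level $r$, and
\begin{equation}\label{eq-radial}
|h'(r)|\in\spec(\alpha)\cup\{0\},\qquad\cA_H(x)=h(r)-rh'(r).
\end{equation}
We call $H$ \emph{admissible} if all orbits in $\cP(H)$ are non-degenerate and $H=\mu_Hr+{\rm const}$ for large $r$, with $|\mu_H|\notin\spec(\alpha)\cup\{0\}$. The \emph{slope} $\mu_H$ may be negative.

For admissible $H$, the Floer complex $\CF^*(H)$ has the finite basis $\cP(H)$, and its differential increases the action. The orbits of action $>a$ thus span a subcomplex $\CF^*_{>a}(H)$, with quotient $\CF^*_{\leq a}(H)$. This gives an exact sequence
\begin{equation}\label{eq-exact}
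\HF^*_{>a}(H)\ra\HF^*(H)\ra\HF^*_{\leq a}(H).
\end{equation}
We use the following three facts.

\medskip

\noindent{\bf (F1) Continuation.} If $\mu_H\leq\mu_K$, there is a canonical degree-preserving map $\HF^*(H)\ra\HF^*(K)$. These maps are compatible with composition, and they are isomorphisms when the slopes agree. If $H\leq K$, the map is induced by a chain map that preserves the action filtration.

\medskip

\noindent{\bf (F2) Small slopes.} For small slopes Floer cohomology is Morse cohomology:
\[
\HF^*(H)\cong\begin{cases}H^*(W)&\text{if }0<\mu_H<T_0,\\ H^*(W,\partial W)&\text{if }-T_0<\mu_H<0.\end{cases}
\]
In particular, $\HF^0(H)=0$ in the second case.

\medskip

\noindent{\bf (F3) The unit.} For $\mu_H>0$, let $e_H\in\HF^0(H)$ be the image of $1\in H^0(W)$ under (F2) and (F1). Continuation maps send $e_H$ to $e_K$. The direct limit $\SH^*(W,\omega)$ of the groups $\HF^*(H)$, as $\mu_H\ra\infty$, is a ring whose unit is the limit of the $e_H$. So if $\SH^*(W,\omega)\neq0$, then every $e_H$ is non-zero. If $\SH^*(W,\omega)=0$, then $e_H=0$ for all $H$ of sufficiently large slope.

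\subsection{Spectral invariant}\label{ssec-spec}

For admissible $H$ of positive slope, define
\[
c(H)\coloneqq\sup\big\{a\in\bR\mid e_H\in\im\big(\HF^0_{>a}(H)\ra\HF^0(H)\big)\big\}\in\bR\cup\{+\infty\}.
\]
By (F1), $H\leq K$ implies $c(H)\leq c(K)$.

For $H\in C^\infty_c(S^1\times{\rm int}(W))$, choose admissible $H_j$ that converge to $H$ in $C^2(S^1\times W)$ and satisfy
\begin{equation}\label{eq-approx}
H_j=\ep_jr+b_j\ \text{ on }\{r\geq1\},\qquad0<\ep_j<T_0,\qquad\ep_j,b_j\ra0.
\end{equation}
The spectral invariant of $H$ is $c(H)\coloneqq\lim_jc(H_j)$, and it does not depend on the choices. It is monotone in $H$, commutes with adding constants, and vanishes for $H=0$. Hence $c(H)\geq\min H$.

\subsection{Convex bending}

We can now state the lemma behind both halves of Proposition~\ref{prop-main}. Its proof is in Section~\ref{ssec-proof-bend}.

\begin{lemma}\label{lem-bend}
Let $F$ be admissible with $F=\ep r+b$ on $\{r\geq\rho\}$, where $\rho>0$ and $0<|\ep|<T_0$. Let $k\colon[0,\infty)\ra[0,\infty)$ be a smooth convex function with
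\[
k=0\ \text{ on }[0,\rho],\qquad k(r)=\lambda r-\nu\ \text{ for large }r,
\]
where $\ep+\lambda\in(0,\infty)\setminus\spec(\alpha)$. Then for every $\delta>0$ there is an admissible $K\geq F+k(r)$ of slope $\ep+\lambda$ such that continuation induces isomorphisms
\[
\HF^*_{>b+\delta}(F)\cong\HF^*_{>b+\delta}(K),\qquad\HF^*_{\leq b-\nu-\delta}(F)\cong\HF^*_{\leq b-\nu-\delta}(K).
\]
\end{lemma}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem-bend}}\label{ssec-proof-bend}

We first compare the orbits. The flows of $F$ and $F+k(r)$ agree on $\{r\leq\rho\}$ and preserve that set. By \eqref{eq-radial}, $F$ has no orbit in $\{r\geq\rho\}$, and the orbits of $F+k(r)$ in $\{r\geq\rho\}$ lie in a compact subset $Z$ of $\{r>\rho\}$. Their actions are values of $b+k(r)-rk'(r)$. This function has derivative $-rk''(r)\leq0$, so it decreases from $b$ to $b-\nu$.

Put $K=F+k(r)+g$, where $g\geq0$ is a $C^2$-small function, compactly supported in $S^1\times\{r>\rho\}$, that makes all orbits non-degenerate. To obtain $g\geq0$, add a small constant to a small generic perturbation and cut off outside a neighborhood of $Z$. For small $g$, each orbit of $K$ in $\{r\geq\rho\}$ is $C^1$-close to an orbit of $F+k(r)$. Therefore:
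\begin{enumerate}
\item[(i)] $F\leq K$, and $F=K$ near every orbit of $F$;
\item[(ii)] $\cP(K)$ consists of $\cP(F)$ and of further orbits whose actions lie in $(b-\nu-\delta,\,b+\delta)$.
\end{enumerate}

Next we examine the continuation map $\Phi\colon\CF^*(F)\ra\CF^*(K)$ of the homotopy $H_s=F+\beta(s)(K-F)$. Here $\beta$ is non-increasing, equal to $1$ for $s\ll0$ and to $0$ for $s\gg0$. The coefficient of $y$ in $\Phi(x)$ counts index-zero solutions of
\[
\partial_su+J_{s,t}\big(\partial_tu-X_{H_s}(u)\big)=0,\qquad u(-\infty,\cdot)=y,\quad u(+\infty,\cdot)=x.
\]
Since $K\geq F$, every solution satisfies
\begin{equation}\label{eq-energy}
\cA_K(y)-\cA_F(x)=\iint\Big(|\partial_su|^2-\beta'(s)(K-F)(t,u)\Big)\,ds\,dt\geq\iint|\partial_su|^2\,ds\,dt.
\end{equation}
So either $\cA_K(y)>\cA_F(x)$, or $u$ is the stationary cylinder $u(s,t)=x(t)$. Conversely, by (i), the stationary cylinder over each $x\in\cP(F)$ is a solution.

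A generic $J_{s,t}$ makes all non-stationary solutions regular \cite{FHS95}. The stationary ones are regular for every $J_{s,t}$. Indeed, the linearized operator has index zero. An element $\xi$ of its kernel tends to $0$ at both ends, and it solves the Floer equation of the $s$-independent quadratic Hamiltonian obtained by linearizing the flow of $F$ along $x$. The energy identity for that equation gives $\partial_s\xi=0$, so $\xi=0$. We conclude that
\[
\Phi(x)=x+(\text{orbits of strictly larger action})\qquad\text{for all }x\in\cP(F).
\]
By (ii), the complexes $\CF^*_{>b+\delta}(F)$ and $\CF^*_{>b+\delta}(K)$ have the same finite basis. When this basis is ordered by action, $\Phi$ is triangular with ones on the diagonal, so it is an isomorphism of complexes. The same holds for the quotients $\CF^*_{\leq b-\nu-\delta}$. \qed

\subsection{Proof of Proposition~\ref{prop-main}~(1)}\label{ssec-proof-upper}

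By passing to the limit in \eqref{eq-approx}, it suffices to prove the inequality for an admissible $H$ of positive slope. Fix $b>\max_{S^1\times\{r=r_0\}}H$ and $\delta>0$. We place a $\bigvee$-shaped Hamiltonian above $H$, as in Figure~\ref{fig-bend}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1, yscale=0.75]
\draw[->] (0,0) -- (8.3,0) node[right] {$r$};
\draw[->] (0,0) -- (0,4.3);
\draw[gray, thick] plot[smooth] coordinates {(0,1.4) (0.8,2.4) (1.6,1.2) (2.6,0.7) (3.6,1.0) (4.6,1.1) (5.5,2.3) (6.4,1.9) (8,2.1)};
\node[gray, right] at (8,2.1) {$H$};
\draw[thick] (0,3.2) -- (1.2,3.2) .. controls (2,3.2) and (2,1.45) .. (3,1.4) -- (8,1.15) node[right] {$F$};
\draw[thick, dashed] (3,1.4) .. controls (3.8,1.36) and (4.2,1.6) .. (4.7,2.3) -- (6,4.1) node[right] {$K$};
\draw[dotted] (3,0) node[below] {$\rho$} -- (3,1.4);
\draw[dotted] (3.6,0) node[below] {$r_0$} -- (3.6,1.4);
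\end{tikzpicture}
\caption{$F$ has small negative slope, and $K=F$ on $\{r\leq\rho\}$.}\label{fig-bend}
\end{figure}

Choose $\rho\in(0,r_0)$ close to $r_0$ and $\ep\in(-T_0,0)$ close to $0$, so that $\ep r+b>H$ on $\{\rho\leq r\leq r_0\}$. Choose an admissible $F$ with
\[
F=\ep r+b\ \text{ on }\{r\geq\rho\},\qquad F>H\ \text{ on }\{r\leq r_0\}.
\]
For instance, interpolate between $\ep r+b$ and a large constant just below the level $\rho$, and perturb in $\{r<\rho\}$.

Let $k_0$ be a smooth convex function that vanishes on $[0,\rho]$, is positive on $(\rho,\infty)$, and is affine of slope $1$ for large $r$. The ratio $(H-F)/k_0(r)$ is bounded on $\{r\geq r_0\}$. Hence $F+\lambda k_0(r)\geq H$ everywhere once $\lambda$ is large, and we may also arrange $\ep+\lambda\in(0,\infty)\setminus\spec(\alpha)$. Lemma~\ref{lem-bend} with $k=\lambda k_0$ gives an admissible $K\geq H$ and a commutative square
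\[
\begin{tikzcd}
\HF^0_{>b+\delta}(F)\arrow[r,"\cong"]\arrow[d]&\HF^0_{>b+\delta}(K)\arrow[d]\\
\HF^0(F)\arrow[r]&\HF^0(K).
\end{tikzcd}
\]
The slope of $F$ is small and negative, so $\HF^0(F)=0$ by (F2). The right vertical map is therefore zero. Since $e_K\neq0$ by (F3), it is not in the image of this map. Thus
\[
c(H)\leq c(K)\leq b+\delta.
\]
Now let $\delta\ra0$ and let $b$ decrease to $\max_{S^1\times\{r=r_0\}}H$. \qed

\subsection{Proof of Proposition~\ref{prop-main}~(2)}\label{ssec-proof-lower}

By (F3) there is $\mu\in(0,\infty)\setminus\spec(\alpha)$ such that $e_K=0$ for every admissible $K$ of slope $\mu$. Given $H$, let $F=H_j$ be one of the approximations in \eqref{eq-approx}, with $\ep_j<\mu$. The function
\[
\max\{0,\,(\mu-\ep_j)r-\mu\}
\]
has its corner at some $r>1$. Smooth the corner to obtain a convex function $k$ that vanishes on $[0,1]$. Fix $\delta>0$ and put $a=b_j-\mu-\delta$. Lemma~\ref{lem-bend} with $\rho=1$ and $\nu=\mu$ gives an admissible $K$ of slope $\mu$ and a commutative square
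\[
\begin{tikzcd}
\HF^0(F)\arrow[r]\arrow[d]&\HF^0(K)\arrow[d]\\
\HF^0_{\leq a}(F)\arrow[r,"\cong"]&\HF^0_{\leq a}(K).
\end{tikzcd}
\]
The top map sends $e_F$ to $e_K=0$, so $e_F$ maps to zero in $\HF^0_{\leq a}(F)$. By \eqref{eq-exact}, $e_F$ comes from $\HF^0_{>a}(F)$. Thus $c(H_j)\geq b_j-\mu-\delta$. Letting $\delta\ra0$ and $j\ra\infty$ gives $c(H)\geq-\mu$. \qed

\end{document}
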